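\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\dist}{\operatorname{dist}}

\title{Uniqueness of the stationary regime of Euler schemes\\
with arbitrary bounded innovations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a smooth mean-reverting diffusion on $\R^d$, elliptic or kinetic, and its
Euler scheme driven by any bounded white noise, for instance by coin tosses. We
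prove that, for all small steps, the scheme has exactly one invariant distribution
and converges to it from every starting point, at an exponential rate that does not
depend on the step. The noise need not have a density, and nothing is assumed about
confluence, Lyapunov exponents or irreducibility of the tangent flow. The proof rests
on a contraction property which, as we show, the tangent flow of every such diffusion
possesses. As an application, the occupation measures of the scheme on path space
converge almost surely to a deterministic stationary law.
\end{abstract}

\section{Introduction}

\subsection{Objectives and motivations}

Let $(X_t^x)$ be the solution, started at $x\in\R^d$, of
\begin{equation}\label{sde}
dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t,
\end{equation}
where $W$ is an $\ell$-dimensional Brownian motion. Its stationary regime is usually
computed by running one long trajectory of the Euler scheme
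\begin{equation}\label{euler}
\bar X_{n}=\bar X_{n-1}+\gamma_nb(\bar X_{n-1})+\sqrt{\gamma_n}\,\sigma(\bar X_{n-1})U_n ,
\end{equation}
with steps $\gamma_n$ and a normalized white noise $(U_n)$. The question addressed
here is whether the scheme is itself ergodic when the diffusion is. With a constant
step, can two runs converge to different limits?

When $U_n$ takes finitely many values, neither of the two classical arguments applies.
Minorization fails, because the scheme visits a countable set which depends on its
starting point. Synchronous coupling fails unless trajectories driven by the same noise
merge. The answer can even be negative: for Brownian motion on the circle $\R/\mathbb Z$,
with $U_n=\pm1$ and $\gamma_n=q^{-2}$, every coset of $q^{-1}\mathbb Z$ carries an invariant
distribution. We show that on $\R^d$ this never happens. Mean reversion and
non-degeneracy of the diffusion are enough for the scheme to forget every initial
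condition exponentially fast.

\subsection{Background and strategy of the proof}

Lamberton and Pag\`es \cite{LP} proved that the weighted occupation measures of
\eqref{euler} converge when $\gamma_n\to0$. Pag\`es and Panloup \cite{PP} extended this
to the law of the whole stationary path. These results use the ergodicity of the
limiting process rather than that of the scheme. Geometric ergodicity of the scheme is
known when its transition laws overlap (Mattingly, Stuart and Higham \cite{MSH}, Eberle
and Majka \cite{EM}) and when it contracts on average (Diaconis and Freedman \cite{DF}).
For discrete innovations, Mattingly, Stuart and Tretyakov \cite{MST} show on the torus
that all invariant distributions of the scheme are close to that of the diffusion, and
they explicitly allow for several of them. Debussche and Faou \cite{DeF} and Cheng
\textit{et al.} \cite{CYBJ} obtain mixing up to a remainder that depends on the step.

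The closest results come from random dynamics on compact manifolds. DeWitt and Dolgopyat
\cite{DD} prove an essential spectral gap on Sobolev spaces for volume-preserving random
diffeomorphisms that expand covectors on average; see also DeWitt, Dolgopyat and Zhang
\cite{DDZ}. B\'enard and Zhang \cite{BZ} obtain rigidity and equidistribution near the
volume-preserving regime. Ben Ovadia \cite{BO} obtains quasi-compactness for dissipative
maps. In all these works an expansion property of the derivative is a hypothesis. Such a
property is hard to check for a given drift, and our maps are far from preserving volume.

Our proof has three parts. The first (Theorem~\ref{thflow}) is a property of the tangent
flow of \eqref{sde} which implies expansion of covectors and needs no additional hypothesis.
If it failed, a Harder--Narasimhan construction \cite{HN} would give an invariant foliation
with a volume-preserving transverse flow. The topology of $\R^d$ rules this out. This part
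borrows the variational description of stability from \cite{KLM,BCCT}, the idea of deriving
integrability from slopes from Miyaoka \cite{Mi}, and an entropy argument from Baxendale
\cite{Ba}.

The second part (Proposition~\ref{propthin}) shows that a Dirac mass evolves into a measure
of almost full dimension. The link with the first part is that entropy, averaged over scales
as in Hochman \cite{Ho}, is a convex function of the Euclidean structure used to measure it.
The third part (Proposition~\ref{propsob}) shows that measures of large dimension
equidistribute, by adapting the Sobolev space method of \cite{DD}. The plan of raising the
dimension and then using an $L^2$ estimate is that of Bourgain \textit{et al.} \cite{BFLM},
B\'enard and He \cite{BH} and \cite{BZ}.

Section~\ref{secgen} states the general results and Section~\ref{secapp} specializes them to
elliptic and kinetic diffusions. The proofs are in Section~\ref{secproof}.
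Section~\ref{secpath} treats the constant step algorithm on path space.

\section{General results}\label{secgen}

\subsection{Loss of memory for the scheme}

Let $\sigma_1,\dots,\sigma_\ell$ be the columns of $\sigma$ and let
$\sigma_0=b-\frac12\sum_jD\sigma_j\,\sigma_j$. We make two assumptions on the diffusion.

\medskip\noindent
$\mathbf{(S)}$: The coefficients are $C^\infty$, their derivatives of every order $\ge1$ are
bounded, and $\sigma$ is bounded. There are $\rho>0$, $\beta\in\R$ and a $C^2$ function
$V\ge1$, comparable to $1+|x|^2$ and with bounded Hessian, such that
$\nabla V\cdot b\le\beta-\rho V$. We write $\jp x=\sqrt{V(x)}$.

\medskip\noindent
$\mathbf{(H)}$: The Lie algebra generated by $\sigma_0,\dots,\sigma_\ell$ has full rank
everywhere. The variable $X_1^x$ has a positive, jointly continuous density $p(x,y)$, and
$p(x,y)+|\nabla_xp(x,y)|\le Ce^{-|y-\vartheta(x)|^2/C}$ for a map $\vartheta$ with at most
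linear growth.

\medskip
We allow schemes a little more general than \eqref{euler}. Set
$\bar X_n^x=g_n\circ\dots\circ g_1(x)$ and $\Gamma_n=\gamma_1+\dots+\gamma_n$, where
\[
g_n(x)=x+\gamma_nb(x)+\sqrt{\gamma_n}\,\sigma(x)U_n+r_n(x).
\]
$\mathbf{(U)}$: The pairs $(U_n,r_n)$ are independent. We have $\E U_n=0$,
$\E U_nU_n^*=I_\ell$ and $|U_n|\le K_0$. The random vector field $r_n$ is $C^2$ and
\[
|r_n(x)|\le K_0\gamma_n\jp x,\qquad |\E r_n(x)|\le K_0\gamma_n^{3/2}\jp x,\qquad
\|Dr_n\|_\infty+\|D^2r_n\|_\infty\le K_0\gamma_n .
\]
The Euler scheme is the case $r_n=0$. We denote by $\mathcal W_1$ the Wasserstein distance.

\begin{theorem}\label{thmain}
Assume $\mathbf{(S)}$, $\mathbf{(H)}$ and $\mathbf{(U)}$. There are $\gamma^*,c,C>0$,
depending only on $b,\sigma,V$ and $K_0$, such that for every sequence of steps in
$(0,\gamma^*]$,
\[
\mathcal W_1\bigl(\mathcal L(\bar X_n^x),\mathcal L(\bar X_n^y)\bigr)
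\le C\bigl(V(x)+V(y)\bigr)e^{-c\Gamma_n}\qquad\forall x,y\in\R^d,\ n\ge0 .
\]
In particular, if $\gamma_n=\gamma\le\gamma^*$ and the maps $g_n$ are i.i.d., the scheme has a
unique invariant distribution $\nu^\gamma$, and
$\mathcal W_1(\mathcal L(\bar X_n^x),\nu^\gamma)\le CV(x)e^{-cn\gamma}$ for every $x$.
\end{theorem}

\begin{remark}
Convergence in total variation is false in this generality. With finitely supported noise,
$\mathcal L(\bar X_n^x)$ is atomic, whereas $\nu^\gamma$ has no atom for small $\gamma$
(Theorem~\ref{thpath}). The proof uses compactness arguments and gives no explicit value for
$\gamma^*$ or $c$.
\end{remark}

\subsection{Contraction of the tangent flow}

Let $\cC$ be the class of real functions $\Phi$ on positive definite matrices such that:
\begin{itemize}
\item[(i)] $\Phi(I)=0$ and $\Phi(e^aS)=\Phi(S)+a$ for $a\in\R$;
\item[(ii)] $\Phi$ is non-decreasing for the order of quadratic forms;
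\item[(iii)] $t\mapsto\Phi(A^*e^{tH}A)$ is concave for every invertible $A$ and symmetric $H$.
\end{itemize}
Let $J_t=J_t^x=D_xX_t^x$ and
\[
\kappa_t(x)=\sup_{\Phi\in\cC}\E\,\Phi(J_t^*J_t).
\]

\begin{theorem}\label{thflow}
Assume $\mathbf{(S)}$ and $\mathbf{(H)}$. There are $c,C>0$ such that
\[
\kappa_t(x)\le C(1+\log\jp x)-ct\qquad\forall x\in\R^d,\ t\ge0 .
\]
\end{theorem}

\begin{remark}\label{remC}
The class $\cC$ contains $\frac1d\log\det S$ and $-\log(\xi\cdot S^{-1}\xi)$ for $|\xi|=1$.
Hence volumes shrink and all covectors grow on average. For $d\ge2$ it does not contain
$\log(\xi\cdot S\xi)$, and the theorem says nothing about the sign of the top Lyapunov exponent.
\end{remark}

\section{Application to elliptic and kinetic diffusions}\label{secapp}

\begin{theorem}\label{thapp}
Assumptions $\mathbf{(S)}$ and $\mathbf{(H)}$, and therefore Theorems \ref{thmain}
and~\ref{thflow}, hold in each of the following cases.

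\textup{(a)} The coefficients are smooth with bounded derivatives of every order $\ge1$,
$\sigma\sigma^*$ is bounded and uniformly elliptic, and $b(x)\cdot x\le C-c|x|^2$.

\textup{(b)} The process is the kinetic Langevin diffusion
\[
dq_t=v_t\,dt,\qquad dv_t=-(\nabla\mathcal U(q_t)+\lambda v_t)\,dt+\sqrt{2\lambda}\,dW_t,
\]
where $\lambda>0$, $\mathcal U$ is smooth with bounded derivatives of every order $\ge2$, and
$\nabla\mathcal U(q)\cdot q\ge c|q|^2-C$.
\end{theorem}

\begin{proof}
In case (a), take $V=1+|x|^2$; the density bounds are those of Menozzi, Pesce and Zhang
\cite{MPZ}. In case (b), take
$V=C+\mathcal U+\frac12|v|^2+\frac\lambda2q\cdot v+\frac{\lambda^2}4|q|^2$, for which
$\nabla V\cdot b=-\frac\lambda2(|v|^2+q\cdot\nabla\mathcal U)$. The two-sided density bounds
and the gradient bounds in both variables are proved by Chaudru de Raynal \textit{et al.}
\cite{CMPZ}. The rank condition is immediate in both cases.
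\end{proof}

\begin{remark}
Assumption $\mathbf{(U)}$ covers Milstein-type corrections
$r_n=\frac{\gamma_n}2\sum_{i,j}(U_n^iU_n^j-\delta_{ij})D\sigma_j\,\sigma_i$. It also covers
subsampled drifts $r_n=\gamma_n(b_{I_n}-b)$, where $b$ is the average of finitely many fields
$b_i$ with bounded first and second derivatives and $I_n$ is a uniform index.
\end{remark}

\section{Proofs of Theorems \ref{thmain} and \ref{thflow}}\label{secproof}

Constants $c,C$ may change from line to line. In Sections \ref{secdim} and~\ref{secsob} it is
essential that they do not depend on the block length $T$ unless this is indicated.

\subsection{Preliminary lemmas}

The maps $f_t:x\mapsto X_t^x$ are a.s.\ smooth diffeomorphisms \cite{Ku}. Let $(P_t)$ be the
semigroup of the diffusion. For $p\ge2$, assumption $\mathbf{(H)}$ gives
\begin{equation}\label{smooth}
|P_1\varphi(x)|+|\nabla P_1\varphi(x)|\le C_p\jp x^p\sup_z\jp z^{-p}\int_{B(z,1)}|\varphi| .
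\end{equation}
By Harris' theorem \cite{MT} and Lemma~\ref{lemblock}(a) below, there is a unique invariant
distribution $\nu_0$. It is equivalent to Lebesgue measure, it has all moments, and
\begin{equation}\label{harris}
|P_t\varphi(x)-\nu_0(\varphi)|\le C_p\jp x^pe^{-c_pt}\sup_z\jp z^{-p}|\varphi(z)| .
\end{equation}

For small steps $\|Dg_n-I\|_\infty\le1/2$, so that $g_n$ is a diffeomorphism. The
\emph{duration} of $\bar f=g_n\circ\dots\circ g_{k+1}$ is $\Gamma_n-\Gamma_k$. We call $\bar f$ a
\emph{$(T,h)$-block} if its steps are at most $h\le1$ and its duration lies in $[T,T+h]$. For a
diffeomorphism $f$, let $\Lambda(f,z)\ge1$ be its bi-Lipschitz constant on $B(z,2d)$.

\begin{lemma}\label{lemblock}
Let $p\ge2$ and $\alpha=\rho/4$. Let $\bar f$ be either $f_t$ or a composition of duration $t$
whose steps are small enough, depending on $p$. Then:

\textup{(a)} $\E\jp{\bar f(x)}^p\le e^{-p\alpha t}\jp x^p+C_p$;

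\textup{(b)} $\sup_z\E\Lambda(\bar f,z)^p\le C_pe^{C_pt}$.

\noindent Moreover:

\textup{(c)} given $T,R,\eta>0$, if $h$ is small, every $(T,h)$-block $\bar f$ can be coupled with
$f_T$ so that $\P(\|\bar f-f_T\|_{C^1(B(0,R))}>\eta)<\eta$.
\end{lemma}

\begin{proof}
We treat the scheme; the bounds for $f_t$ follow from (c) by Fatou's lemma. We have
$|g_n(x)-x|\le C(\gamma_n\jp x+\sqrt{\gamma_n})$, so Taylor's formula gives
$\E\jp{g_n(x)}^p\le(1-p\alpha\gamma_n)\jp x^p+C_p\gamma_n$. This proves (a).

Write $g_n(x)-g_n(y)=(I+M_n(x,y))(x-y)$, where $M_n$ is the average of $Dg_n-I$ on the segment
$[x,y]$. The matrices $M_n$ and $(I+M_n)^{-1}-I$, and their first derivatives, are
$O(\sqrt{\gamma_n})$ with mean $O(\gamma_n)$. Multiplying along two trajectories gives
$\bar f(x)-\bar f(y)=G(x,y)(x-y)$, with $G(x,x)=D\bar f(x)$. The matrices $G^{\pm1}$, and then their
first derivatives, satisfy linear recursions. The Burkholder and Gronwall inequalities bound their
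$p$th moments by $C_pe^{C_pt}$, uniformly in $(x,y)$. The Sobolev embedding, with $p>2d$, yields (b).

The same embedding shows that the blocks are tight in $C^1_{\rm loc}$. As $h\to0$, their $k$-point
motions converge in law to those of \eqref{sde}, by the diffusion approximation theorem
\cite[Section 7.4]{EK}. So they converge in law to $f_T$, and (c) follows from Skorokhod's
representation.
\end{proof}

On positive definite matrices, set $\dist(S,S')=\inf\{a:e^{-a}S\le S'\le e^aS\}$. Every
$\Phi\in\cC$ is $1$-Lipschitz for this distance. For every invertible $A$ there is a matrix
$Q\ge0$ of trace one such that
\begin{equation}\label{supergrad}
\Phi(A^*e^HA)\le\Phi(A^*A)+\Tr(QH)\qquad\text{for all symmetric }H .
\end{equation}
This follows from (i)--(iii) when $\Phi$ is differentiable at $A^*A$. Such points are dense, and
the general case follows by passing to the limit. We write $S|_E$ for the restriction of the
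quadratic form $S$ to a subspace $E$.

\begin{lemma}\label{lemstab}
Let $(S_t)$ be random positive definite forms on $\R^k$. Suppose that
$\E\dist(S_t,e^{2t\Xi})=o(t)$, where $\Xi$ is a random symmetric matrix with deterministic
spectrum. Then $\delta(E)=\lim\frac1{2t}\E\log\det(S_t|_E)$ exists for every subspace $E$, with
$\delta(0)=0$. The function $\delta$ is lower semicontinuous and
\begin{equation}\label{submod}
\delta(E+E')+\delta(E\cap E')\le\delta(E)+\delta(E').
\end{equation}
If $\delta(E)>\delta(\R^k)$ for every $E\ne\R^k$, then
$\limsup_t\frac1t\sup_{\Phi\in\cC}\E\Phi(S_t)<0$.
\end{lemma}

\begin{proof}
Let $\lambda_1>\dots>\lambda_q$ be the eigenvalues of $\Xi$ and $a_i=\lambda_i-\lambda_{i+1}$. Let
$F_i$ be the sum of the eigenspaces with eigenvalue less than $\lambda_i$. Then
$\Xi=\lambda_1I-\sum_{i<q}a_i\Pi_{F_i}$, where $\Pi$ denotes orthogonal projection. Within a factor
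$k$, the form $e^{2t\Xi}$ equals
\begin{equation}\label{flagform}
v\longmapsto\sum_{i\le q}e^{2t\lambda_i}\inf_{w\in F_i}|v-w|^2 .
\end{equation}
Hence $\delta(E)=\lambda_1\dim E-\sum_{i<q}a_i\E\dim(E\cap F_i)$. The first assertions follow,
because $E\mapsto\dim(E\cap F)$ is upper semicontinuous and supermodular.

For the last assertion, consider the continuous function
\[
L(S)=\lambda_1\log\det S-\sum_{i<q}a_i\,\E\log\det(S|_{F_i}).
\]
We claim that $L(S)-\Tr S^{-1}$ attains its maximum. Let $S^{(n)}=e^{\tau_nH_n}$ with
$\tau_n\to\infty$ and $\|H_n\|=1$. Along a subsequence, the eigenvalues of $H_n$ converge to
$\mu_1\le\dots\le\mu_k$ and its eigenvectors converge to $e_1,\dots,e_k$. We have
$|L(S^{(n)})|\le C\tau_n$. If $\mu_1<0$, the trace term therefore sends the function to $-\infty$.

Suppose that $\mu_1\ge\mu_0:=0$, and let $E_j$ be the span of $e_1,\dots,e_j$. For a subspace $F$,
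let $\mathcal J(F)$ be the set of indices $j$ at which $\dim(F\cap E_j)$ jumps. The Pl\"ucker
coordinate of $F$ indexed by $\mathcal J(F)$ is not zero. By the Cauchy--Binet formula,
\[
\liminf_n\tau_n^{-1}\log\det(S^{(n)}|_F)\ge\sum_{j\in\mathcal J(F)}\mu_j .
\]
Fatou's lemma then gives
\[
\limsup_n\frac{L(S^{(n)})}{\tau_n}\le\sum_j\mu_j\bigl(\delta(E_j)-\delta(E_{j-1})\bigr)
=\sum_j(\mu_j-\mu_{j-1})\bigl(\delta(\R^k)-\delta(E_{j-1})\bigr)<0 .
\]
This proves the claim.

Write a maximizer as $A^2$, with $A$ positive definite, and set
$\Xi'=\lambda_1I-\sum a_i\Pi_{AF_i}$. Differentiating along $Ae^{\tau H}A$ gives $\E\Xi'=-A^{-2}$.
By \eqref{flagform}, $\dist(e^{2t\Xi},Ae^{2t\Xi'}A)$ is bounded by a constant depending only on $A$.
So \eqref{supergrad} yields, uniformly in $\Phi\in\cC$,
\[
\E\Phi(S_t)\le o(t)+2t\Tr(Q\,\E\Xi')\le o(t)-2t\|A\|^{-2}.\qedhere
\]
\end{proof}

A smooth foliation is \emph{transversally complete} if the complete vector fields whose flows
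preserve it span every tangent space. We use Molino's structure theorem \cite{Mo}: on a connected
manifold, the leaf closures of such a foliation are the fibres of a smooth locally trivial
fibration, and each fibre carries a Lie foliation with dense leaves. (A Lie foliation is the kernel
of a pointwise surjective Maurer--Cartan form with values in a Lie algebra.)

\begin{lemma}\label{lemtop}
The leaves of a transversally complete foliation of $\R^d$ of positive codimension are the fibres of
a fibration $\pi:\R^d\to\cM$ onto a non-compact manifold.
\end{lemma}

\begin{proof}
Let $\pi:\R^d\to\cM$ be Molino's fibration. Its fibre $F$ is connected, so $\cM$ is simply
connected. Over any field, let $p$ and $q$ be the top degrees in which $\cM$ and $F$ have non-zero
homology. The term $H_p(\cM)\otimes H_q(F)$ survives in the Serre spectral sequence, so $p=q=0$.
Thus $\cM$ is acyclic, hence contractible, and $\pi_1(F)=\pi_2(\cM)=0$. On a simply connected
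manifold, a Lie foliation is defined by a submersion into a Lie group, so its leaves are closed.
Being dense, they equal $F$. Finally, a compact manifold without boundary of positive dimension is
not contractible.
\end{proof}

\subsection{Proof of Theorem \ref{thflow}}

\textbf{Step 1: a canonical field of subspaces.}
By Oseledets' theorem \cite{Ar} and Lemma~\ref{lemblock}(b), for a.e.\ $x$ the forms
$S_t=J_t^*J_t$ satisfy the first hypothesis of Lemma~\ref{lemstab}. Let $\delta_x$ be the associated
function; it is bounded uniformly in $x$. It attains its minimum $m(x)$, and by \eqref{submod} the
minimizers are stable under intersection. Let $\cE_x$ be the smallest minimizer. It is a Lebesgue
measurable function of $x$.

The Markov property gives $\delta_x(E)=\E\,\delta_{X_t}(J_tE)$, so that $m\ge P_tm$. Integration
against $\nu_0$ shows that equality holds a.e. Hence $J_t\cE_x$ is a.s.\ a minimizer at $X_t$, and
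so contains $\cE_{X_t}$. By stationarity, the two spaces have the same dimension. Thus, for each
$t$, almost surely
\[
Df_t(x)\cE_x=\cE_{f_t(x)}\quad\text{for a.e. }x .
\]
In Steps 2--4 we prove that $\cE_x=\R^d$ a.e.

\medskip\noindent\textbf{Step 2: $\cE$ is smooth.}
By the support theorem for stochastic flows \cite[Section 5.7]{Ku}, the maps
$e^{t\sigma_0+a\sigma_j}$ lie in the support of the law of $f_t$ in $C^1_{\rm loc}$. Let $\mathcal G$
be the group generated by the flows of $\sigma_0,\dots,\sigma_\ell$. We obtain:
\begin{equation}\label{support}
\text{a $C^1_{\rm loc}$-closed group of diffeomorphisms containing each $f_t$ a.s.\ contains $\mathcal G$.}
\end{equation}
By Lusin's theorem, the group of diffeomorphisms preserving $\cE$ a.e.\ is closed. So it contains
$\mathcal G$.

The fields $g_*\sigma_j$, $g\in\mathcal G$, are complete and their flows lie in $\mathcal G$. Their span
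at a point contains all the brackets of the $\sigma_j$, so it is $\R^d$. In particular, $\mathcal G$ is
transitive. Given $x_0$, choose such fields $Y_1,\dots,Y_d$ forming a basis at $x_0$, and set
$g_\tau=e^{\tau_1Y_1}\circ\dots\circ e^{\tau_dY_d}$. For a.e.\ $y$, we have
$\cE_{g_\tau(y)}=Dg_\tau(y)\cE_y$ for a.e.\ $\tau$. If $y$ is close to $x_0$, then
$\tau\mapsto g_\tau(y)$ is a chart around $x_0$. So $\cE$ has a smooth version of constant rank. This
version is invariant under $\mathcal G$ and a.s.\ under $f_t$.

\medskip\noindent\textbf{Step 3: $\cE$ is integrable.}
The Lie bracket induces a surjective tensor $\mathfrak b_x:\cE_x\otimes\cE_x\to\cE'_x/\cE_x$, where
$\cE'=\cE+[\cE,\cE]$. Its rank $k$ is constant, by transitivity. Suppose that $k>0$, and fix a typical
$x$. For a form $S$ on $\cE_x$, set
\[
\Phi(S)=-\frac1{2k}\log\det\bigl(\mathfrak b_x(S\otimes S)^{-1}\mathfrak b_x^*\bigr)
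+\frac1{2k}\log\det(\mathfrak b_x\mathfrak b_x^*).
\]
This function belongs to $\cC$. Properties (i) and (ii) are clear. For (iii), the Cauchy--Binet formula
shows that along $A^*e^{tH}A$ the determinant is a non-negative combination of exponentials of $t$.

Let $J'_t$ be the map induced by $J_t$ on $\cE'/\cE$. From
$\mathfrak b_{X_t}(J_t\otimes J_t)=J'_t\mathfrak b_x$ we get
\[
2k\,\Phi(S_t|_{\cE_x})=2\log|\det J'_t|-\log\det(\mathfrak b\mathfrak b^*)(X_t)
+\log\det(\mathfrak b\mathfrak b^*)(x).
\]
The family $(X_t)$ is tight, and $\Phi(S_t|_{\cE_x})/t$ is bounded in $L^2$ for $t\ge1$. Therefore
\[
\lim_t\tfrac1t\E\Phi(S_t|_{\cE_x})=\tfrac1k\bigl(\delta_x(\cE'_x)-\delta_x(\cE_x)\bigr)\ge0 .
\]
On the other hand, Oseledets' theorem applies to the restriction of $J_t$ to $\cE$, and
$\delta_x(E)>\delta_x(\cE_x)$ for every $E\subsetneq\cE_x$. By Lemma~\ref{lemstab} on $\cE_x$, the limit
is negative. This contradiction shows that $k=0$.

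\medskip\noindent\textbf{Step 4: $\cE=\R^d$.}
Suppose not. By Steps 2 and 3, $\cE$ is tangent to a transversally complete foliation of positive
codimension. Let $\pi:\R^d\to\cM$ be given by Lemma~\ref{lemtop}, and let $\hat\nu=\pi_*\nu_0$. The flow
induces diffeomorphisms $\hat f_t$ of $\cM$. Let $R_t$ be the Jacobian of $\hat f_t$ with respect to
$\hat\nu$, evaluated at $\pi(X_0)$, where $X_0\sim\nu_0$. Then $\E R_t=1$ and
\[
\log R_t=\log j_t+u(X_t)-u(X_0),
\]
where $j_t$ is the absolute determinant of $J_t$ on $\R^d/\cE$ and $u$ is measurable and a.e.\ finite.

The variables $u(X_t)$ and $u(X_0)$ have the same law, and the positive part of their difference is
integrable. By truncation of $u$, this difference has mean zero. Since $\log j_t$ is additive,
\[
\E\log R_t=\E\log j_t=t\int\bigl(\delta_x(\R^d)-\delta_x(\cE_x)\bigr)\nu_0(dx)\ge0 .
\]
Jensen's inequality forces $R_t=1$, so $\hat f_t$ a.s.\ preserves $\hat\nu$. By \eqref{support}, the flow
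of $\sigma_0$ also preserves $\hat\nu$.

Now $\sigma_0-b$ is bounded. By $\mathbf{(S)}$, there is a compact set $K$ into which $e^{t\sigma_0}$ maps
any given ball for $t$ large. Hence $\hat\nu(\pi K)=1$. As $\hat\nu$ has full support, $\cM=\pi K$ is
compact. This contradicts Lemma~\ref{lemtop}.

\medskip\noindent\textbf{Step 5: conclusion.}
Lemma~\ref{lemstab} now gives $\limsup\kappa_t(x)/t<0$ a.e. Since $|\kappa_t|\le C(1+t)$, Fatou's lemma
provides $t_0$ with $\nu_0(\kappa_{t_0})<0$. If $\Phi\in\cC$ and $A$ is invertible, then
$S\mapsto\Phi(A^*SA)-\Phi(A^*A)$ is in $\cC$. Hence $\kappa_{t+t'}\le\kappa_t+P_t\kappa_{t'}$. By
\eqref{harris},
\[
P_{kt_0}\kappa_{t_0}(x)\le\nu_0(\kappa_{t_0})+C\min(1,\jp x^2e^{-ck}).
\]
Summing over $k<\lfloor t/t_0\rfloor$ proves the theorem.\qed

\subsection{Growth of dimension}\label{secdim}

A \emph{$u$-cube} is a dyadic cube of side $2^{-u}$. For a bounded random vector $X$, let $H_u(X)$ be the
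Shannon entropy of the $u$-cube containing $X$. Set
\[
D_u(X)=du\log2-H_u(X)+H_0(X),\qquad\Psi_M(X)=\frac1M\sum_{u=1}^MD_u(X).
\]
The deficiency $D_u$ is convex in the law of $X$, and $0\le D_{u+1}-D_u\le d\log2$. We write $\Ent$ for
relative entropy and use three elementary facts.

\begin{itemize}
\item[(E1)] If $X'$ is the image of $X$ by a map with bi-Lipschitz constant $\Lambda$, then the $u$-cube of
each variable takes at most $C\Lambda^d$ values given that of the other. In particular,
$|H_u(X)-H_u(X')|\le C+d\log\Lambda$.
\item[(E2)] Suppose that $\zeta$ takes at most $m$ values given $\zeta'$. Changing their joint law from $P$
to $Q$ changes $H(\zeta|\zeta')$ by at most $1+C_m\Ent(Q|P)$. Indeed, $H(\zeta|\zeta')$ is the integral of
a continuous $1$-homogeneous function $\phi$ of $m$ densities. Such a function satisfies
$|\phi(p)-\phi(q)|\le\frac14(|p|_1+|q|_1)+C_m|p-q|_1$, and Pinsker's inequality applies.
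\item[(E3)] $\E_Q\xi\le\Ent(Q|P)+\log\E_Pe^\xi$.
\end{itemize}

The next lemma explains the role of the class $\cC$.

\begin{lemma}\label{lemconc}
Let $L\ge1$ and $M\ge M_0(L)$. For every $X$ with values in one $0$-cube, there is $\Phi\in\cC$ such that,
whenever $\|A^{\pm1}\|\le L$,
\[
\frac1M\sum_{u=1}^M\bigl(H_u(X)-H_u(AX)\bigr)+\log|\det A|\le\frac{D_M(X)}{2M\log2}\,\Phi(A^*A)+C .
\]
The constant $C$ depends only on $d$.
\end{lemma}

\begin{proof}
Let $G$ be an independent standard Gaussian vector, and let $\mathcal I(S)$ be the mutual information
$I(X;S^{1/2}X+G)$. For every bounded $Y$ independent of $G$, we have $|I(Y;Y+G)-H_0(Y)|\le C$. Indeed, both
$I(Y;Y+G\,|\,\lfloor Y\rfloor)$ and the entropy of $\lfloor Y+G\rfloor-\lfloor Y\rfloor$ are bounded. So the
left-hand side of the lemma differs by at most $C$ from $\Theta_M(A^*A)$, where
\[
\Theta_M(S)=\tfrac12\log\det S+\frac1M\int_0^M\bigl(\mathcal I(4^uI)-\mathcal I(4^uS)\bigr)du .
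\]
The function $\mathcal I$ is non-decreasing. So is $\frac12\log\det S-\mathcal I(S)$, which up to a constant
is minus the differential entropy of $X+S^{-1/2}G$. The functions $\Theta_M$ are therefore non-decreasing and
uniformly Lipschitz for $\dist$, and they vanish at $I$.

Take any sequence of variables with $M\to\infty$. Along a subsequence, $\Theta_M\to\Theta$ locally uniformly
and $D_M(X)/(2M\log2)\to\tau$. It suffices to show that $\Theta\in\tau\cC$. Shifting the variable $u$ gives
$\Theta_M(4^aS)-\Theta_M(S)=aD_M(X)/M+o(1)$, that is,
\begin{equation}\label{homog}
\Theta(e^aS)=\Theta(S)+\tau a .
\end{equation}
If $\tau=0$, this and monotonicity give $\Theta=0$.

It remains to prove concavity. Fix an invertible $A$, and for $t\in\R^d$ set
$S(t)=A^*\operatorname{diag}(e^{t_i})A$. Then $\mathcal I(S(t))$ is the information on $X$ carried by the paths
$(r(AX)_i+B^i_r)_{r\le e^{t_i}}$, $1\le i\le d$, where the $B^i$ are independent Brownian motions. Given $X$,
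disjoint increments of these paths are independent. For conditionally independent observations one has
$I(X;Y_1|Y_0,Y_2)\le I(X;Y_1|Y_0)$. Hence $t\mapsto\mathcal I(S(t))$ is submodular, and $t\mapsto\Theta(S(t))$
is supermodular.

After mollification, the Hessian of the latter function has non-negative off-diagonal entries. Its rows sum to
zero by \eqref{homog}. It is therefore negative semidefinite. So $\Theta(S(\cdot))$ is concave, which gives (iii).
\end{proof}

To get exponential bounds, we need a one-block estimate that survives a change of measure.

\begin{lemma}\label{lemstep}
There are $c_1,C,T_0>0$ with the following property. For every $T\ge T_0$ there is $K_T$, and for every $R>0$
there are $h_0,M_0$, such that the following holds for $M\ge M_0$. Let $\varpi$ be the law of a
$(T,h_0)$-block. Let $X$ be bounded with law $\mu$, let $g$ be a random diffeomorphism, and suppose that
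$\iota=\Ent(\mathcal L(X,g)\,|\,\mu\otimes\varpi)$ is finite. Then
\[
\Psi_M(g(X))\le\Bigl(1-\frac{c_1T}M\Bigr)\Psi_M(X)+C+CT\mu(|x|>T)+K_T\bigl(\mu(|x|>R)+\iota\bigr).
\]
\end{lemma}

\begin{proof}
Let $\bar f$ have law $\varpi$. By Lemma~\ref{lemblock}, we can choose $L$ and then an integer $v$, depending
only on $T$, so that two properties hold for small $h_0$.
\begin{itemize}
\item For every $z$, the variable $\Lambda=\Lambda(\bar f,z)$ satisfies $\E[\Lambda1_{\Lambda>L}]\le1$.
\item Under the coupling of Lemma~\ref{lemblock}(c), let $Z$ be a $v$-cube with centre $z$ that meets
$\{|x|\le T\}$, and let $A=Df_T(z)$. Then the event
\[
G_Z=\bigl\{\|A^{\pm1}\|\le L,\ \|D\bar f\,A^{-1}-I\|\le\tfrac12\text{ on }Z\bigr\}
\]
has probability at least $1-T^{-2}$.
\end{itemize}
Fix $w$ with $2^{w-v}\ge L$. Set $Y=g(X)$. From now on $Z$ is the $v$-cube containing $X$, $z$ is its centre,
and $\mathcal N$ is the number of $w$-cubes that meet $g(Z)$.

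\smallskip\emph{Separation of scales.}
Let $u\ge w$. Since conditioning reduces entropy and $I(X;g)\le\iota$,
\begin{align*}
D_u(Y)&\le D_w(Y)+d(u-w)\log2-H_u(Y|g,Z)+\E\log\mathcal N,\\
D_u(X)&\ge d(u-v)\log2-H_u(X|g,Z)-\iota .
\end{align*}
Subtracting, we obtain
\begin{equation}\label{split}
\begin{gathered}
D_u(Y)-D_u(X)\le D_w(Y)+\iota+\Delta_u,\\
\Delta_u=H_u(X|g,Z)-H_u(Y|g,Z)+\E\log\bigl(2^{-d(w-v)}\mathcal N\bigr).
\end{gathered}
\end{equation}

\emph{The coarse scales.}
By $\mathbf{(H)}$, $D_w(X_1^x)\le C$ for all $x$ and $w$. By convexity, the same bound holds for $X_T^x$ when
$T\ge1$. By Lemma~\ref{lemblock}, $D_w(\bar f(x))\le C+1$ for $|x|\le R$ if $h_0$ is small, since the limiting
law does not charge the faces of the cubes. Convexity and (E2) then give
\begin{equation}\label{coarse}
D_w(Y)\le C+K_T\bigl(\mu(|x|>R)+\iota\bigr).
\end{equation}

\emph{Reduction to independent $X$ and $g$.}
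Let $\Delta_u^0$ be the value of $\Delta_u$ under $\mu\otimes\varpi$. By (E1) and a volume comparison, each of
$\Delta_u$ and $\Delta_u^0$ is the mean of a function of $(g,Z)$ bounded in absolute value by $C(1+\log\Lambda)$,
where $\Lambda=\Lambda(g,z)$. By (E3), the event $\{\Lambda>L\}$ contributes at most $C(1+\iota)$ to either.

On $\{\Lambda\le L\}$, write the difference of entropies as $H(\zeta|\zeta',g,Z)-H(\zeta'|\zeta,g,Z)$, where
$\zeta$ and $\zeta'$ are the $u$-cubes of $X$ and $Y$. Apply (E1) and (E2) to these two terms, and Pinsker's
inequality to the term in $\mathcal N$. This gives, uniformly in $u$,
\begin{equation}\label{indep}
\Delta_u\le\Delta_u^0+C+K_T\iota .
\end{equation}

\emph{The fine scales.}
Work under $\mu\otimes\varpi$ and fix a value of $Z$. Let $X_Z$ have law $\mu(\cdot|Z)$, and set
$\tau_Z=D_M(X_Z)/(2M\log2)\in[0,d/2]$.

Suppose that $Z$ meets $\{|x|\le T\}$. On $G_Z$, the map $\bar f\circ A^{-1}$ has bi-Lipschitz constant at most $2$
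on $AZ$. Thus, for fixed $\bar f$ and $A$,
\[
H_u(\bar f(X_Z))\ge H_u(AX_Z)-C,\qquad\mathcal N\le C|\det A|\,2^{d(w-v)} .
\]
The second bound uses $2^{w-v}\ge\|A^{-1}\|$. We apply Lemma~\ref{lemconc} to $X_Z$. The resulting $\Phi$ does not
depend on $A$. The logarithms of $\Lambda(\bar f,z)$ and $\Lambda(f_T,z)$ have $L^2$ norm at most $CT$, so the
complement of $G_Z$ costs at most $C$. Hence the conditional contribution of $Z$ to $\frac1M\sum_u\Delta_u^0$ is at
most $\tau_Z\kappa_T(z)+C$. By Theorem~\ref{thflow}, this is at most $C-cT\tau_Z$ when $T_0$ is large.

Any other cube contributes at most $CT$, hence at most $C'T-cT\tau_Z$. By convexity,
$\sum_Z\mu(Z)\tau_Z\ge D_M(X)/(2M\log2)\ge\Psi_M(X)/(2M)$. Therefore
\begin{equation}\label{fine}
\frac1M\sum_{u=1}^M\Delta_u^0\le C-\frac{c_1T}M\Psi_M(X)+CT\mu(|x|>T).
\end{equation}
Now average \eqref{split} over $u$ and use \eqref{coarse}--\eqref{fine}. The indices $u<w$ contribute at most
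$Cw(w+T)/M\le1$ for large $M$.
\end{proof}

Call a union of $M$-cubes \emph{$(\varepsilon,M)$-thin} if its volume within each $0$-cube is at most
$2^{-\varepsilon M}$.

\begin{prop}\label{propthin}
For every $\varepsilon\in(0,1)$ there are $T,h_0,c_\varepsilon,M_0>0$ such that, if $M\ge M_0$, $E$ is
$(\varepsilon,M)$-thin and $\bar f_1,\dots,\bar f_M$ are consecutive $(T,h_0)$-blocks, then
\[
\P\bigl(\bar f_M\circ\dots\circ\bar f_1(x)\in E\bigr)\le\jp x\,e^{-c_\varepsilon M}\qquad\forall x\in\R^d .
\]
\end{prop}

\begin{proof}
Let $Y_k=\bar f_k\circ\dots\circ\bar f_1(x)$, and suppose that $\P(Y_M\in E)=e^{-I}>0$. We work under
$Q=\P(\cdot|Y_M\in E)$. Let $\iota_k$ be the relative entropy of Lemma~\ref{lemstep} for the pair
$(Y_k,\bar f_{k+1})$. By the chain rule and convexity, $\sum_k\iota_k\le I$.

For $R\ge1$, set $W(y)=1+|y|^2/R^2$. If $T$ is large, then $\E|\bar f_k(y)|^2\le\frac14|y|^2+C$ under $\P$, so that
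\[
\E W(\bar f_k(y))\le W(y)\,(5/8)^{1_{|y|>R}}\,(1+C/R^2).
\]
By (E3), $\E_Q\log W(Y_{k+1})\le\E_Q\log W(Y_k)-cQ(|Y_k|>R)+C/R^2+\iota_k$. Summing over $k$ gives
\[
\sum_{k<M}Q(|Y_k|>R)\le C\bigl(M/R^2+1+I+\log\jp x\bigr).
\]
We use this bound for the radius $T$ and for a radius $R$ with $R^2\ge TK_T$, and we iterate
Lemma~\ref{lemstep}. Since $\Psi_M(Y_0)\le dM$, we get
\[
\Psi_M(Y_M)\le dMe^{-c_1T}+CM/T+K'_T\bigl(1+I+\log\jp x\bigr).
\]
Under $Q$ we have $D_M(Y_M)\ge\varepsilon M\log2$. The bound on the increments of $D_u$ then gives
$\Psi_M(Y_M)\ge\varepsilon^2M\log2/(2d)$. Choosing first $T$ and then $M_0$ large, we conclude that
$I+\log\jp x\ge c_\varepsilon M$.
\end{proof}

\subsection{Contraction in a Sobolev space}\label{secsob}

Write $A^{-*}=(A^*)^{-1}$ and $\theta_t(x)=\sup_{|\xi|=1}\E|(J_t^x)^{-*}\xi|^{-2s}$.

\begin{lemma}\label{lemtheta}
There is $s\in(0,1)$ such that $\theta_t(x)\le C\jp xe^{-ct}$ for all $t$ and $x$.
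\end{lemma}

\begin{proof}
Let $Y=-\log|J_t^{-*}\xi|^2+m\log(V(X_t)/V(x))$, with $t\ge1$ and $|\xi|=1$. By Theorem~\ref{thflow},
Remark~\ref{remC}, Lemma~\ref{lemblock} and Jensen's inequality,
\[
\E Y\le\min\bigl(C(1+\log\jp x)-ct,\ Ct\bigr)+m\bigl(C-2\min(\alpha t,\log\jp x)\bigr).
\]
Choose $m$ large, and then $t$ large. Considering separately the cases $\log\jp x\le\alpha t$ and
$\log\jp x>\alpha t$, we get $\E Y\le-1$ for all $(x,\xi)$. By It\^o's formula, $\E e^{|Y|}$ is bounded uniformly in
$(x,\xi)$. So $\E e^{sY}\le1-s/2$ for some small $s\le1/(2m)$. The Markov property gives
$\theta_{nt}(x)\le(1-s/2)^nV(x)^{ms}$, and Lemma~\ref{lemblock}(b) covers intermediate times.
\end{proof}

Fix this $s$. For a continuous function $\varphi$ and an open set $O$, define
\[
[\varphi]_O^2=\iint_{O\times O}\frac{|\varphi(x)-\varphi(y)|^2}{|x-y|^{d+2s}}\,dx\,dy,\qquad
e_\varphi(x)=\int_{|y|<1/2}\frac{|\varphi(x+y)-\varphi(x)|^2}{|y|^{d+2s}}\,dy .
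\]
Set $\|\varphi\|_O^2=[\varphi]_O^2+\int_O\varphi^2$ and $\|\varphi\|_*=\sup_z\jp z^{-N}\|\varphi\|_{B(z,1)}$. Then
\begin{equation}\label{energy}
\|\varphi\|_O^2\le C\int_O(e_\varphi+\varphi^2),\qquad
\int_{B(z,1)}(e_\varphi+\varphi^2)\le C\jp z^{2N}\|\varphi\|_*^2 .
\end{equation}

\begin{prop}\label{propsob}
There are $N\ge2$, $T$ and $h_0$ such that, for every $(T,h_0)$-block $\bar f$, the operator
$\bar P\varphi=\E\,\varphi\circ\bar f$ satisfies $\inf_{a\in\R}\|\bar P\varphi-a\|_*\le\frac12\|\varphi\|_*$.
\end{prop}

\begin{proof}
\emph{Far from the origin.}
Let $B=B(z,1)$ and $\Lambda=\Lambda(\bar f,z)$. A change of variables gives
$\|\varphi\circ\bar f\|_B^2\le\Lambda^{3d+2}\|\varphi\|_{\bar f(B)}^2$. Since $\bar f(B)\subset B(\bar f(z),\Lambda)$,
\eqref{energy} yields
\begin{equation}\label{crude}
\|\varphi\circ\bar f\|_B\le C\Lambda^{2d+1}\bigl(\jp{\bar f(z)}+\Lambda\bigr)^N\|\varphi\|_* .
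\end{equation}
By Lemma~\ref{lemblock}, the second moment of the random factor is at most
$Ce^{(C_0-2N\alpha)T}\jp z^{2N}+C_T$, where $C_0$ does not depend on $N$. We may also assume that
$\theta_T\le Ce^{C_0T}$. Fix $N\ge2$ with $2N\alpha\ge C_0+2$. There is then a radius $R=R(T)$ such that
\begin{equation}\label{far}
\|\bar P\varphi\|_B+\|\varphi\|_*\le Ce^{-T}\jp z^N\|\varphi\|_*\qquad\text{for }|z|\ge R .
\end{equation}

\emph{Near the origin.}
We claim that for every $\eta>0$ there is $K=K(T,\eta)$ such that, for $h_0$ small and $|z|\le R$,
\begin{equation}\label{LY}
\|\bar P\varphi\|_B\le\bigl(Ce^{-cT}\jp z^N+\eta\bigr)\|\varphi\|_*+K\|\varphi\|_{L^2(B(0,K))} .
\end{equation}
The basic inequality concerns a random function $u$ and a random invertible matrix $A$, with any dependence between
them:
\begin{equation}\label{fourier}
[\E u]_{\R^d}^2\le\sup_{|\xi|=1}\E|A^{-*}\xi|^{-2s}\cdot
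\E\Bigl[|\det A|\iint\frac{|u(x)-u(y)|^2}{|A(x-y)|^{d+2s}}\,dx\,dy\Bigr].
\end{equation}
By Plancherel's formula, the left-hand side is a constant times $\int|\xi|^{2s}|\E\hat u|^2$. The last bracket is the
same constant times $\int|A^{-*}\xi|^{2s}|\hat u|^2$. So \eqref{fourier} is the Cauchy--Schwarz inequality at each
frequency.

Couple $\bar f$ with $f=f_T$. Let $G$ be the event that, on $B(0,R+3)$, the norms of $(Df)^{\pm1}$ and $D^2f$ and the size
of $f$ are at most $L$, and $\|\bar f-f\|_{C^1}\le\eta'$. Choose $L$ large, then $\varrho$ small, then $\eta'$ small, and
finally $h_0$ small. By \eqref{crude}, we can ensure that
$\|\E[1_{G^c}\varphi\circ\bar f]\|_B\le\eta\|\varphi\|_*$.

Take a smooth partition of unity $(\chi_i)$ on $B$, subordinate to balls $B_i=B(x_i,\varrho)$ whose triples $3B_i$ lie in
$B(z,2)$ and have overlap bounded in terms of $d$. Set $A_i=Df(x_i)$ and $u_i=1_G\,\chi_i\cdot\varphi\circ\bar f$. By our
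choices, the following hold on $G$:
\begin{itemize}
\item both $DfA_i^{-1}$ and $D\bar fA_i^{-1}$ are within $1/2$ of $I$ on $3B_i$;
\item the set $\bar f(2B_i)$ has diameter less than $1/2$ and is contained in $f(3B_i)$.
\end{itemize}
We apply \eqref{fourier} to $(u_i,A_i)$. The pairs $(x,y)\notin2B_i\times2B_i$ and the increments of $\chi_i$ contribute at
most $K\int_{B(0,K)}\varphi^2$. On $G$, the rest of the bracket is bounded by
\[
2|\det A_i|\iint_{2B_i\times2B_i}\frac{|\varphi(\bar f(x))-\varphi(\bar f(y))|^2}{|A_i(x-y)|^{d+2s}}\,dx\,dy
\le\frac{C\,[\varphi]^2_{\bar f(2B_i)}}{|\det A_i|}\le C\int_{3B_i}e_\varphi\circ f .
\]
Bounded overlap gives $[\sum_i\E u_i]_{\R^d}^2\le C\sum_i[\E u_i]_{\R^d}^2$. Enlarging $K$, we obtain
\[
\|\E[1_G\,\varphi\circ\bar f]\|_B^2\le C\sup_{B(z,2)}\theta_T\int_{B(z,2)}P_Te_\varphi+K\int_{B(0,K)}\varphi^2 .
\]
By \eqref{smooth}, \eqref{energy} and Lemma~\ref{lemblock}(a),
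\[
P_Te_\varphi(x)\le C\bigl(e^{-2N\alpha T}\jp x^{2N}+1\bigr)\|\varphi\|_*^2 .
\]
We multiply the first term by $\theta_T\le Ce^{C_0T}$ and the second by the bound of Lemma~\ref{lemtheta}. This proves
\eqref{LY}.

\emph{Conclusion.}
Let $\|\varphi\|_*=1$. Let $\varphi_1$ be its mollification at scale $\tau\le1/2$, and let $\varphi_2=\varphi-\varphi_1$. Then
$\|\varphi_1\|_*+\|\varphi_2\|_*\le C$ and $\|\varphi_2\|_{L^2(B(0,K))}\le C_K\tau^s$. The derivatives of $\varphi_1$ of order at
most two are bounded by $C_\tau\jp x^N$. Fix $\tau$ so that the last term of \eqref{LY}, applied to $\varphi_2$, is at most $\eta$.

By Lemma~\ref{lemblock}, $\bar P\varphi_1-P_T\varphi_1\to0$ in $C^1(B(0,R+1))$ as $h_0\to0$, uniformly in $\varphi$. Set
$a=\nu_0(\varphi_1)$. By \eqref{smooth}, \eqref{harris} and the factorization $P_T=P_1P_{T-2}P_1$, we have $|a|\le C$ and
$\|P_T\varphi_1-a\|_*\le Ce^{-cT}$. Combining these bounds with \eqref{LY} for $|z|\le R$, and using \eqref{far} for $|z|\ge R$,
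we get $\|\bar P\varphi-a\|_*\le Ce^{-cT}+C\eta$. It remains to take $T$ large and $\eta$ small.
\end{proof}

\subsection{Proof of Theorem \ref{thmain}}

Let $T_1$ be the block length of Proposition~\ref{propsob}. By Lemma~\ref{lemblock}(b), the transition operator over a duration
$t$ multiplies Lipschitz constants by at most $Ce^{C_1t}$. Choose an integer $k\ge2$ with $2^{-k}e^{C_1(T_1+1)}\le1/2$. Let $T_2$
be the block length of Proposition~\ref{propthin} for $\varepsilon=1/k$. Take $\gamma^*\le1/(k+1)$ small enough for both
propositions.

Let $m=\lfloor\Gamma_n/(kT_2+T_1+1)\rfloor$. We may assume that $m$ is large, since otherwise Lemma~\ref{lemblock}(a) suffices. Cut
off $M=km$ initial $(T_2,\gamma^*)$-blocks, and let $Y^x$ be the position of the scheme after them. The remaining steps have total
duration at most $m(T_1+1)+C$. They split into at least $m$ $(T_1,\gamma^*)$-blocks and a last piece of duration at most $T_1$.

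Let $\varphi$ be $1$-Lipschitz with $\varphi(0)=0$. Write $\E\varphi(\bar X_n^x)=\E\psi(Y^x)$, where $\psi$ is the image of $\varphi$
by the remaining transitions. Since transition operators fix constants, Proposition~\ref{propsob} can be iterated. So there is a
number $a$, independent of $x$, such that
\[
\|\psi-a\|_*\le C2^{-m},\qquad2^{-M}\operatorname{Lip}(\psi)\le C2^{-m},\qquad|\psi(y)|+|a|\le C\jp y .
\]
Let $E$ be the union of the $M$-cubes containing a point $y$ with $|\psi(y)-a|>C_22^{-m/2}\jp y^N$. If $C_2$ is large, the Lipschitz
bound shows that half of this lower bound holds on the whole cube. By Chebyshev's inequality, $E$ then has volume at most $2^{-m}$ in
each $0$-cube, so it is $(1/k,M)$-thin. Proposition~\ref{propthin} and the Cauchy--Schwarz inequality give
\[
|\E\varphi(\bar X_n^x)-a|\le C2^{-m/2}\,\E\jp{Y^x}^N+C\,\E[\jp{Y^x}1_E(Y^x)]\le C\jp x^Ne^{-cm}.
\]
The left-hand side is also at most $C\jp x$. Interpolating between the two bounds, it is at most $CV(x)e^{-cm/N}$. The first
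assertion follows by Kantorovich duality.

In the i.i.d.\ case the chain is Feller. By Lemma~\ref{lemblock}(a), it has an invariant distribution, and every invariant
distribution $\nu$ satisfies $\nu(V)\le C$. Integrating the first assertion in $y$ against $\nu$ gives convergence to $\nu$ from every
point, and hence uniqueness.\qed

\section{Approximation of the stationary path law with a constant step}\label{secpath}

Assume $\mathbf{(S)}$, $\mathbf{(H)}$ and $\mathbf{(U)}$, with a constant step $\gamma\le\gamma^*$ and i.i.d.\ maps $g_n$. Following
\cite{PP}, define the shifted paths and their occupation measures on the Skorokhod space $\mathbb D(\R_+,\R^d)$ by
\[
\bar X^{(k)}_t=\bar X^x_{k+\lfloor t/\gamma\rfloor},\qquad\nu^{(n)}=\frac1n\sum_{k=0}^{n-1}\delta_{\bar X^{(k)}} .
\]
Let $\P^\gamma$ be the law of the stepwise constant scheme with initial law $\nu^\gamma$. Let $\P_{\nu_0}$ be the law of the stationary
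diffusion.

\begin{theorem}\label{thpath}
\textup{(a)} For every $x$, almost surely, $\nu^{(n)}$ converges weakly to $\P^\gamma$. If $|F|\le1$ and $F$ is $1$-Lipschitz for the
uniform norm on $[0,T]$, then
\[
\E\bigl|\nu^{(n)}(F)-\P^\gamma(F)\bigr|^2\le\frac{C_TV(x)}{n\gamma},
\]
where $C_T$ does not depend on $\gamma$.

\textup{(b)} As $\gamma\to0$, $\P^\gamma$ converges weakly to $\P_{\nu_0}$.

\textup{(c)} For every $\varepsilon\in(0,1)$, if $\gamma$ is small enough, $\nu^\gamma$ gives no mass to sets of Hausdorff dimension less
than $d-\varepsilon$.
\end{theorem}

\begin{proof}
(a) By the Doob and Gronwall inequalities, the expectation of $F$ is a $C_T$-Lipschitz function of the starting point. Let
$(\mathcal F_j)$ be the filtration of the scheme. For $l\ge j$, Theorem~\ref{thmain} gives
\[
\bigl|\E[F(\bar X^{(l)})|\mathcal F_j]-\P^\gamma(F)\bigr|\le C_TV(\bar X_j^x)e^{-c(l-j)\gamma}.
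\]
The variable $F(\bar X^{(k)})$ is $\mathcal F_j$-measurable for $j=k+\lceil T/\gamma\rceil$. Expanding the square therefore yields the
$L^2$ bound. This gives a.s.\ convergence along $n=i^2$, and then along all $n$ because $F$ is bounded. The functionals considered
contain a countable convergence-determining family, by \cite[Lemma 1 and Section 4.2]{PP}.

(b) The family $(\nu^\gamma)$ is tight. By Lemma~\ref{lemblock}(c), its limit points are invariant for $P_1$, so they equal $\nu_0$. The
diffusion approximation theorem \cite{EK} then applies.

(c) The $M$-cubes of $\nu^\gamma$-mass larger than $2^{-(d-\varepsilon)M}$ form an $(\varepsilon,M)$-thin set. By
Proposition~\ref{propthin} and stationarity, their total mass is at most $Ce^{-c_\varepsilon M}$. We conclude by the Borel--Cantelli lemma
and the mass distribution principle.
\end{proof}

\begin{remark}
In \cite{PP}, option prices in stationary stochastic volatility models are written as $\P_{\nu_0}(F)$ for the volatility factor $Z$
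together with an auxiliary process $dy_t=-y_t\,dt+\varsigma(Z_t)\,dW^1_t$, where $W^1$ is independent of $Z$. Suppose that $Z$ is as in
Theorem~\ref{thapp}(a), and that $\varsigma$ is smooth, bounded with all its derivatives, and bounded away from zero. Then $(Z,y)$ is again
covered by Theorem~\ref{thapp}(a). For bounded continuous $F$, a simulation driven by coin tosses with a small constant step thus converges
to a price that depends neither on the starting point nor on the run. The Heston model itself does not satisfy $\mathbf{(S)}$.
\end{remark}

\begin{thebibliography}{99}\small
\bibitem{Ar} Arnold, L. (1998). \textit{Random Dynamical Systems}. Springer.
\bibitem{Ba} Baxendale, P.H. (1989). Lyapunov exponents and relative entropy for a stochastic flow of diffeomorphisms. \textit{Probab. Theory Related Fields} \textbf{81}.
\bibitem{BH} B\'enard, T. and He, W. (2024). Multislicing and effective equidistribution for random walks on some homogeneous spaces. Preprint.
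\bibitem{BZ} B\'enard, T. and Zhang, Z. (2026). Rigidity and equidistribution of random walks by diffeomorphisms near the conservative regime. arXiv:2605.27008.
\bibitem{BCCT} Bennett, J., Carbery, A., Christ, M. and Tao, T. (2008). The Brascamp--Lieb inequalities: finiteness, structure and extremals. \textit{Geom. Funct. Anal.} \textbf{17}.
\bibitem{BO} Ben Ovadia, S. (2026). Thermodynamic formalism out of equilibrium, Part II. arXiv:2609.12068.
\bibitem{BFLM} Bourgain, J., Furman, A., Lindenstrauss, E. and Mozes, S. (2011). Stationary measures and equidistribution for orbits of nonabelian semigroups on the torus. \textit{J. Amer. Math. Soc.} \textbf{24}.
\bibitem{CMPZ} Chaudru de Raynal, P.E., Menozzi, S., Pesce, A. and Zhang, X. (2022). Heat kernel and gradient estimates for kinetic SDEs with low regularity coefficients. arXiv:2203.11515.
\bibitem{CYBJ} Cheng, X., Yin, D., Bartlett, P.L. and Jordan, M.I. (2019). Stochastic gradient and Langevin processes. arXiv:1907.03215.
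\bibitem{DeF} Debussche, A. and Faou, E. (2012). Weak backward error analysis for SDEs. \textit{SIAM J. Numer. Anal.} \textbf{50}.
\bibitem{DD} DeWitt, J. and Dolgopyat, D. (2025). Conservative coexpanding on average diffeomorphisms. arXiv:2503.06855.
\bibitem{DDZ} DeWitt, J., Dolgopyat, D. and Zhang, Z. (2026). Ergodicity of (co)expanding on average random dynamical systems. arXiv:2605.21199.
\bibitem{DF} Diaconis, P. and Freedman, D. (1999). Iterated random functions. \textit{SIAM Rev.} \textbf{41}.
\bibitem{EM} Eberle, A. and Majka, M.B. (2019). Quantitative contraction rates for Markov chains on general state spaces. \textit{Electron. J. Probab.} \textbf{24}.
\bibitem{EK} Ethier, S.N. and Kurtz, T.G. (1986). \textit{Markov Processes: Characterization and Convergence}. Wiley.
\bibitem{HN} Harder, G. and Narasimhan, M.S. (1975). On the cohomology groups of moduli spaces of vector bundles on curves. \textit{Math. Ann.} \textbf{212}.
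\bibitem{Ho} Hochman, M. (2014). On self-similar sets with overlaps and inverse theorems for entropy. \textit{Ann. of Math.} \textbf{180}.
\bibitem{KLM} Kapovich, M., Leeb, B. and Millson, J. (2009). Convex functions on symmetric spaces, side lengths of polygons and the stability inequalities for weighted configurations at infinity. \textit{J. Differential Geom.} \textbf{81}.
\bibitem{Ku} Kunita, H. (1990). \textit{Stochastic Flows and Stochastic Differential Equations}. Cambridge Univ. Press.
\bibitem{LP} Lamberton, D. and Pag\`es, G. (2002). Recursive computation of the invariant distribution of a diffusion. \textit{Bernoulli} \textbf{8}.
\bibitem{MSH} Mattingly, J.C., Stuart, A.M. and Higham, D.J. (2002). Ergodicity for SDEs and approximations: locally Lipschitz vector fields and degenerate noise. \textit{Stochastic Process. Appl.} \textbf{101}.
\bibitem{MST} Mattingly, J.C., Stuart, A.M. and Tretyakov, M.V. (2010). Convergence of numerical time-averaging and stationary measures via Poisson equations. \textit{SIAM J. Numer. Anal.} \textbf{48}.
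\bibitem{MPZ} Menozzi, S., Pesce, A. and Zhang, X. (2021). Density and gradient estimates for non degenerate Brownian SDEs with unbounded measurable drift. \textit{J. Differential Equations} \textbf{272}.
\bibitem{MT} Meyn, S.P. and Tweedie, R.L. (1993). \textit{Markov Chains and Stochastic Stability}. Springer.
\bibitem{Mi} Miyaoka, Y. (1987). Deformations of a morphism along a foliation and applications. \textit{Proc. Sympos. Pure Math.} \textbf{46}.
\bibitem{Mo} Molino, P. (1977). \'Etude des feuilletages transversalement complets et applications. \textit{Ann. Sci. \'Ecole Norm. Sup. (4)} \textbf{10}. See also \textit{Riemannian Foliations}, Birkh\"auser (1988), Chapter 4.
\bibitem{PP} Pag\`es, G. and Panloup, F. (2009). Approximation of the distribution of a stationary Markov process with application to option pricing. \textit{Bernoulli} \textbf{15} 146--177.
\end{thebibliography}

\end{document}
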